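\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,times}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
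\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaps between Dirac eigenvalues]
{Gaps between Dirac eigenvalues for almost all metrics in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in every conformal class on a closed spin manifold of
dimension $n\geq 2$, almost every metric has simple non-zero Dirac
eigenvalues whose gaps obey a lower bound. Up to a fixed power of the
eigenvalue, the bound is the size of the random part of the conformal factor
at the corresponding frequency. For smooth metrics every rapidly decreasing
sequence can be attained as a lower bound. In dimensions
$n\equiv 0,6,7 \bmod 8$ this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

On spheres and flat tori the Dirac operator has eigenvalues of high
multiplicity, but these are due to symmetries which a typical metric lacks.
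Dahl \cite{dahl} proved that on a closed spin three-manifold the spectrum is
simple for a residual set of metrics, and conjectured this for all
dimensions. For non-zero eigenvalues his argument works inside a conformal
class, and it also covers surfaces, see \cite{hermann}. In higher dimensions
it only bounds the multiplicities by the rank of the spinor bundle. Canzani
\cite{canzani} isolated the obstacle: there may be \emph{rigid} eigenspaces,
which no conformal deformation splits to first order. The published results
we know of reach simplicity only in dimensions two and three, compare
\cite{fhl}. Like Uhlenbeck's theorem for the Laplacian \cite{uhlenbeck}, they
do not say how far apart the eigenvalues are. Our aim is to estimate this
distance, in every dimension.

\begin{thm}
In each conformal class on a closed spin manifold, almost every metric has
simple non-zero Dirac eigenvalues, and the gaps between them are bounded
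below in terms of the regularity of the metric.
\end{thm}

We use real spinors. Let $\Sigma$ be an irreducible real module for the
Clifford algebra $\Cl_n$, with an inner product for which vectors act
skew-symmetrically. Its commutant is
$$
\K=\R \quad (n\equiv 0,6,7),\qquad \K=\C \quad (n\equiv 1,5),\qquad
\K={\mathbb H} \quad (n\equiv 2,3,4 \bmod 8),
$$
and the image of $\Cl_n$ is $\End_\K(\Sigma)$, see \cite{lm}. The Dirac
operator $D$ on the associated bundle $\Sigma M$ is $\K$-linear, and we count
multiplicities over $\K$. In terms of complex spinors, a simple eigenvalue
thus has multiplicity two if $\K={\mathbb H}$ and one otherwise. Write the
non-zero eigenvalues as
$\dots\leq\lambda_{-2}\leq\lambda_{-1}<0<\lambda_1\leq\lambda_2\leq\dots$
and set
$$
\gap_k=\min\{\lambda_{k+1}-\lambda_k,\ \lambda_{-k}-\lambda_{-k-1}\},
\qquad k\geq 1.
$$

Fix a smooth metric $g$ on $M$ and an orthonormal basis $u_1,u_2,\dots$ of
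real Laplace eigenfunctions, ordered by eigenvalue. Given a function $f_0$
and numbers $a_1\geq a_2\geq\dots>0$, consider the random function
\begin{equation}\label{model}
f=f_0+\sum_{j\geq 1}a_jt_ju_j ,
\end{equation}
where the $t_j$ are independent and uniformly distributed on $[-1,1]$. Our
main result reads as follows.

\begin{thm}\label{main}
For each $n\geq 2$ there is an integer $N$ with the following property. Let
$(M,g)$ be a closed Riemannian spin manifold of dimension $n$, let
$f_0\in C^N(M)$, and assume $\sum a_j\|u_j\|_{C^N}<\infty$. Then there is an
integer $L$ such that almost surely all non-zero Dirac eigenvalues of
$e^{2f}g$ are simple and
$$
\gap_k\geq k^{-N}a_{Lk}\qquad\text{for all but finitely many }k.
$$
\end{thm}

A sequence is called rapidly decreasing if it is $O(k^{-s})$ for every $s$.

\begin{cor}\label{cor}
Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\geq 2$.
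\begin{enumerate}
\item For every positive rapidly decreasing sequence $(\eps_k)$, the metrics
with $\inf_k\gap_k/\eps_k>0$ are $C^\infty$-dense in the conformal class
of $g$.
\item For every integer $r\geq N$, the $C^r$ metrics with
$\inf_k k^{r/n+N+3}\gap_k>0$ are dense among the $C^r$ metrics conformal
to $g$.
\item The smooth metrics with simple non-zero Dirac spectrum are residual in
the conformal class of $g$, and in the space of all metrics, for the
$C^l$-topology, $1\leq l\leq\infty$.
\end{enumerate}
\end{cor}

Part (3) is Dahl's conjecture for the non-zero spectrum. On a connected
manifold the kernel is generically as small as the index theorem allows, by
Ammann, Dahl and Humbert \cite{adh}.

One would like to have a polynomial bound for smooth metrics as well. When
$\K=\R$ this is false.

\begin{thm}\label{sharp}
Let $(M,g)$ be a closed Riemannian spin manifold of dimension
$n\equiv 0,6,7\bmod 8$.
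\begin{enumerate}
\item There are $f_0\in C^\infty(M)$ and $\rho>0$ such that, if $(a_j)$ is
rapidly decreasing and $\sum a_j\|u_j\|_{C^4}<\rho$, then almost surely the
sequence $K\mapsto\min_{k\leq K}\gap_k$ for the metric $e^{2f}g$ is rapidly
decreasing.
\item Let $(\eps_k)$ be positive and non-increasing. The metrics with
$\inf_k\gap_k/\eps_k>0$ are $C^\infty$-dense in the conformal class of $g$
if and only if $(\eps_k)$ is rapidly decreasing.
\end{enumerate}
\end{thm}

\begin{remark}
We do not decide whether polynomial bounds hold for a dense set of smooth
metrics when $\K\neq\R$. Our exponent $N$ is not explicit.
\end{remark}

The main step, in Section~\ref{sec-jets}, is to exclude rigidity
quantitatively by a condition on a finite jet of the conformal factor. The
passage from a probability estimate for small gaps to simplicity is familiar
from random Schr\"odinger operators, see for instance \cite{de}.
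Theorem~\ref{sharp} is a version for spinors of Shnirelman's asymptotic
multiplicity \cite{shnirelman}, and its proof adapts the classical quasimodes
on stable closed geodesics \cite{ralston}.

\section{Eigenvalues along conformal deformations}\label{sec-def}

By conformal covariance, the Dirac operator of $e^{2f}g$ is unitarily
equivalent to
$$
A_f=e^{-f/2}De^{-f/2}
$$
on $L^2(\Sigma M,g)$, where $D=D_g$. In this section $f$ ranges over a
bounded set $\cB\subset C^N(M)$, where $N>n$. The letters $c,C$ denote
positive constants, which may depend on $\cB$ but not on $f$ or $k$. We treat
positive eigenvalues; for negative ones replace $A_f$ by $-A_f$.

Along a line $f+sh$ the operators form an analytic family \cite{kato}, with
derivative $-\frac12(hA+Ah)$. The dimension of the kernel is constant, and an
analytic branch with unit eigenspinor $\phi$ satisfies
$\lambda'=-\lambda\int h|\phi|^2$, as in \cite{dahl}. Hence
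\begin{equation}\label{lipschitz}
|\log\lambda_k(f)-\log\lambda_k(\tilde f)|\leq\|f-\tilde f\|_\infty ,
\end{equation}
and Weyl's law gives $ck^{1/n}\leq\lambda_k(f)\leq Ck^{1/n}$. If $\phi$ is a
unit eigenspinor for $\lambda=\lambda_k$, then $\tilde\phi=e^{-f/2}\phi$
solves $D\tilde\phi=\lambda e^f\tilde\phi$. Elliptic estimates and the
Sobolev embedding $H^{l+n}\subset C^l$ give
\begin{equation}\label{elliptic}
\|\tilde\phi\|_{C^l}\leq Ck^{l/n+1}\quad(l+n\leq N),\qquad
\|u_j\|_{C^l}\leq C_l\,j^{l/n+1}\quad(l\geq0).
\end{equation}

A \emph{$k$-pair} consists of unit eigenspinors $\phi,\psi$ of $A_f$ for
$\lambda_k,\lambda_{k+1}$ with $\psi\perp\K\phi$ in $L^2$. Let $(\iota_a)$ be
the standard real basis of $\K$, which contains $1$, and define the vector
valued function
$$
Q(\phi,\psi)=\bigl(|\phi|^2-|\psi|^2,\ (\la\iota_a\phi,\psi\ra)_a\bigr).
$$
It measures the trace-free part of the pointwise Gram matrix of $\phi,\psi$.
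Our first lemma says that small gaps are rare where $Q$ is not small. It
requires no control of the neighbouring eigenvalues.

\begin{lemma}\label{line}
Let $\|h\|_\infty=1$ and let $I$ be a compact interval with $f+sh\in\cB$ for
$s\in I$. Consider the set of $s\in I$ for which
$\lambda_{k+1}-\lambda_k\leq\delta$ and some $k$-pair satisfies
$|\int hQ(\phi,\psi)|\geq\eps$. Its measure is at most
$Ck^2\delta\eps^{-2}$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ with $2\tau\leq\lambda_1$ on $\cB$ and put
$T=(A_{f+sh}-\tau)^{-1}$. This is an analytic family of compact self-adjoint
operators with $\|T\|\leq1/\tau$ and
\begin{equation}\label{Tprime}
T'=\tfrac12(Th+hT)+\tau ThT .
\end{equation}
Thus $\|T'\|,\|T''\|\leq C$. The positive eigenvalues of $T$ are
$\mu_j=(\lambda_j-\tau)^{-1}$. By Ky Fan's principle,
$\sigma_l=\mu_1+\dots+\mu_l$ is the maximum of $\sum(T\phi_i,\phi_i)$ over
$\K$-orthonormal $l$-frames. So $|\sigma_l'|\leq Cl$ and $\sigma_l+Cls^2$ is
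convex, and the total variation of $\sigma_l'$ on $I$ is at most $Cl$. The
function
$$
\omega=\mu_k-\mu_{k+1}=2\sigma_k-\sigma_{k-1}-\sigma_{k+1}
$$
satisfies $0\leq\omega\leq C(\lambda_{k+1}-\lambda_k)$. Integration by parts
gives
\begin{equation}\label{parts}
\int_{\{\omega\leq\delta\}}(\omega')^2\,ds
=\int_I\min(\omega,\delta)'\,\omega'\,ds\leq Ck\delta .
\end{equation}

Outside a finite subset of $I$ the multiplicities of $\mu_1,\dots,\mu_{k+1}$
are locally constant, and $T'$ compresses to a scalar on each of these
eigenspaces. At such a point every $k$-pair satisfies
$$
\omega'=(T'\phi,\phi)-(T'\psi,\psi),\qquad
2(T'\iota_a\phi,\psi)^2\leq\omega\,(\sigma_k''+Ck).
$$
Indeed, if $\omega=0$ the left side of the inequality vanishes. If $\omega>0$,
use the second order perturbation formula
$$
\sigma_k''=\sum_{i\leq k}(T''\phi_i,\phi_i)
+2\sum_{i\leq k}\sum_{\chi}\frac{(T'\phi_i,\chi)^2}{\mu_i-\mu(\chi)},
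$$
where $\phi_k=\iota_a\phi$, and $\chi$ runs through a real orthonormal
eigenbasis, containing $\psi$, of the complement of
$\K\phi_1+\dots+\K\phi_k$. All terms of the double sum are non-negative.

By \eqref{Tprime}, the matrix element of $T'$ between eigenspinors with
eigenvalues $\mu,\tilde\mu$ is that of $h$ multiplied by
$\frac12(\mu+\tilde\mu)+\tau\mu\tilde\mu$. Since $\mu_{k+1}\geq ck^{-1/n}$ we
obtain
$$
\Bigl|\int hQ(\phi,\psi)\Bigr|^2\leq
Ck^{2/n}\bigl((\omega')^2+\omega^2+\omega(\sigma_k''+Ck)\bigr).
$$
By \eqref{parts} and the bound on the variation of $\sigma_k'$, the integral
of the right side over $\{\omega\leq C\delta\}$ is at most $Ck^2\delta$.
Chebyshev's inequality finishes the proof.
\end{proof}

Next we show that $Q$ is carried by frequencies of size at most $C\lambda_k$.

\begin{lemma}\label{tail}
There is an integer $L$ such that every $k$-pair satisfies
$$
\Bigl|\int u_jQ(\phi,\psi)\Bigr|\leq Cj^{2-N/n}\qquad\text{for } j\geq Lk.
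$$
\end{lemma}

\begin{proof}
Use a partition of unity of the form $\sum\chi^3=1$, subordinate to charts
with orthonormal trivializations of $\Sigma M$. In a chart,
$$
e^{-i\la\xi,x\ra}(A_f-\lambda_k)e^{i\la\xi,x\ra}=p+A_f,
\qquad p=ie^{-f}\xi\cdot{}-\lambda_k .
$$
For $|\xi|\geq Ck^{1/n}$ the matrix $p$ is invertible and
$\|p^{-1}\|_{C^N}\leq C/|\xi|$. Since $(A_f-\lambda_k)\phi=0$, a compactly
supported spinor $b$ satisfies
$$
(\phi,e^{i\la\xi,x\ra}b)=-(\phi,e^{i\la\xi,x\ra}A_fp^{-1}b).
$$
Iterating $N$ times gives $|\widehat{\chi\phi}(\xi)|\leq C|\xi|^{-N}$ for
these $\xi$, and likewise for $\psi$.

Let $\nu^2$ be the eigenvalue of $u_j$, so that $\nu$ is comparable to
$j^{1/n}$ for large $j$. Apply the same argument to $\Delta-\nu^2$, with
$p=|\xi|_g^2-\nu^2$. For $|\xi|\leq2c\nu$ each step gains a factor
$\nu^{-1}$, so the Fourier transform of $\chi u_j\,d\mu_g$ is $O(\nu^{-N})$
there.

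If $L$ is large and $j\geq Lk$, the first estimate holds for
$|\xi|\geq c\nu$. Split $\chi\phi$ and $\chi\psi$ at frequency $c\nu$. The
high parts have $L^2$-norm $O(\nu^{n/2-N})$, and $\|u_j\|_\infty\leq C\nu^n$.
A product of two low parts has bounded Fourier transform supported in
$|\xi|\leq2c\nu$. So every contribution to the integral is $O(\nu^{2n-N})$.
\end{proof}

\section{Jets of eigenspinors}\label{sec-jets}

This section is purely local. Let $\cP_m$ be the space of real polynomials of
degree at most $m$ on $\R^n$, and write $j^m$ for the Taylor polynomial at
$0$. Let $\cD_m$ be the affine space of operators $P=\sum B_i\partial_i+B_0$
with coefficients in $\cP_m\otimes\End(\Sigma)$, such that $B_i(0)$ is
Clifford multiplication by the standard basis vector $e_i$, $1\leq i\leq n$.
We measure polynomials and operators by the Euclidean norm of their
coefficients. For $w\in\cP_m$ and $\phi,\psi\in\cP_m\otimes\Sigma$ put
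$$
\dft(P,w,\phi,\psi)=|j^{m-1}(P\phi-w\phi)|+|j^{m-1}(P\psi-w\psi)|
+|j^mQ(\phi,\psi)|.
$$
Let $Z_P$ be the semialgebraic set of $w\in\cP_m$ for which this vanishes for
some $\phi,\psi$ with $\phi(0)\neq0$.

\begin{prop}\label{codim}
There is $m=m(n)$ such that $Z_P$ has codimension at least two in $\cP_m$ for
every $P\in\cD_m$.
\end{prop}

In the definition of $Z_P$ we may assume that $(\phi(0),\psi(0))$ lies in the
compact set $\Omega$ of $\K$-orthonormal pairs in $\Sigma$. For $n=2,3$ this
set is empty, which is the observation behind \cite{dahl}. In general we will
show that $\la\phi,\psi\ra=0$ imposes at least $cm^n$ conditions on $w$,
whereas the solutions depend on only $O(m^{n-1})$ Cauchy data.

We begin with the flat operator $P_0=\sum e_i\cdot\partial_i$. Write
$x=(x',x_n)$, and similarly for multi-indices. For a $\Sigma$-valued formal
power series $y$, let $Gy$ be the solution of $P_0(Gy)=y$ which vanishes on
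$x_n=0$. If $\mathcal I$ is integration in $x_n$ from $0$, then
$G=-\sum_{l\geq0}(\mathcal I\sum_{i<n}e_ne_i\partial_i)^l\,\mathcal Ie_n$.
Hence, with constant matrices $C_\mu$,
\begin{equation}\label{green}
G(x^\alpha\sigma)=\sum_{\mu\in\N^{n-1}}
\frac{\prod_{i<n}\alpha_i(\alpha_i-1)\cdots(\alpha_i-\mu_i+1)}
{(\alpha_n+1)\cdots(\alpha_n+|\mu|+1)}\,
x^{\alpha+(-\mu,|\mu|+1)}\,C_\mu\sigma
\end{equation}
for all $\alpha\in\N^n$ and $\sigma\in\Sigma$, where $\N$ includes $0$.

Fix $(\phi_0,\psi_0)\in\Omega$. The solution of $P_0\phi=w\phi$ with constant
Cauchy data $\phi_0$ is $\phi=\sum_p(Gw)^p\phi_0$, and similarly for $\psi$.
Write
$$
\la\phi,\psi\ra=F(w)=\sum_{p\geq1}F_p(w),
$$
with $F_p$ homogeneous of degree $p$ in $w$. We also write $F_p$ for the
associated symmetric multilinear map.

\begin{lemma}\label{nonzero}
Some $F_p$ does not vanish identically on polynomials.
\end{lemma}

\begin{proof}
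Let $*$ be the anti-involution of $\Cl_n$ with $\xi^*=-\xi$ for vectors. It
corresponds to the adjoint on $\Sigma$, and its fixed space is the sum of the
$\Lambda^q\R^n$ with $q\equiv0,3\bmod4$. There is a symmetric $\K$-linear map
of $\Sigma$ sending $\phi_0$ to $\psi_0$, and it is the image of a $*$-fixed
element. So there is a least $q\equiv0,3\bmod 4$ with
$\la\Lambda^q\R^n\cdot\phi_0,\psi_0\ra\neq0$, and $3\leq q\leq n$.

Suppose that $F_q$ vanishes on polynomials, and hence on formal power series.
Take vectors $\xi_1,\dots,\xi_q$ with positive last components, and put
$\xi_I=\sum_{a\in I}\xi_a$. For $I\subset\{1,\dots,q\}$ define
$\phi_\emptyset=\phi_0$ and
$\phi_I=G\sum_{a\in I}e^{\la\xi_a,x\ra}\phi_{I\setminus a}$, and similarly
$\psi_I$. Then
\begin{equation}\label{polar}
0=q!\,F_q(e^{\la\xi_1,x\ra},\dots,e^{\la\xi_q,x\ra})
=\sum_I\la\phi_I,\psi_{I^c}\ra .
\end{equation}
We have $\phi_I=e^{\la\xi_I,x\ra}y_I(x_n)$, where for $I\neq\emptyset$
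$$
e_n\cdot y_I'+\xi_I\cdot y_I=\sum_{a\in I}y_{I\setminus a},\qquad y_I(0)=0.
$$
In particular the series converge on $\R^n$. The homogeneous equation is
$y'=e_n\xi_I\cdot y$, and $e_n\xi_I$ is the sum of a negative scalar and a
skew-symmetric map. So its solutions decay exponentially. By induction
$y_I\to V_I\phi_0$ as $x_n\to+\infty$, where $V_I\in\Cl_n$ is given by
$V_\emptyset=1$ and $V_I=\xi_I^{-1}\sum_{a\in I}V_{I\setminus a}$. Now
\eqref{polar} yields
\begin{equation}\label{Wzero}
\la W\phi_0,\psi_0\ra=0,\qquad W=\sum_IV_{I^c}^*V_I=W^* .
\end{equation}
This is a rational identity in the $\xi_a$, so it holds without the sign
restriction.

Put $\xi_0=-\xi_1-\dots-\xi_q$. Expanding the $V_I$ we find
$$
W=\sum\xi_{I_q}^{-1}\cdots\xi_{I_1}^{-1},
$$
summed over all chains $I_1\subset\dots\subset I_q\subset\{0,\dots,q\}$ with
$|I_j|=j$. The term $V_{I^c}^*V_I$ collects the chains in which $I$ is the
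set of indices entering before $0$. Take $\eta_j=\xi_0+\dots+\xi_{j-1}$,
$1\leq j\leq q$, as independent variables. Then $\xi_I=\sum\pm\eta_j$, summed
over those $j$ for which exactly one of $j-1,j$ lies in $I$. Since
$\xi^{-1}=-\xi/|\xi|^2$, the component of $W$ of degree $q$ is
$\varrho\,\eta_1\wedge\dots\wedge\eta_q$, where $\varrho$ is a linear
combination, with constant coefficients, of the products
$\prod_j|\xi_{I_j}|^{-2}$. Thus $\varrho$ is a rational function of the Gram
matrix $(\la\eta_i,\eta_j\ra)$.

To see that $\varrho\neq0$, evaluate it at a symmetric matrix with diagonal
entries $\eps$ and fixed generic off-diagonal entries. As $\eps\to0$, the
linear function $|\xi_I|^2$ tends to zero only if $I$ is an initial or a
final segment of $\{0,\dots,q\}$. So only two chains have a pole of order
$q$: the chain of initial segments and the chain of final segments. Their
terms in $W$ are $\eta_q^{-1}\cdots\eta_1^{-1}$ and its image under $*$.
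These have the same component of degree $q$, because $q\equiv0,3\bmod4$.
Hence $\varrho=\pm2\eps^{-q}+O(\eps^{1-q})$. Since $q\leq n$, the actual Gram
matrices contain an open set, so $\varrho$ is a non-zero rational function of
the $\eta_j$.

By $W=W^*$ and the minimality of $q$, the components of lower degree do not
contribute to \eqref{Wzero}. Therefore
$$
\la W\phi_0,\psi_0\ra
=\varrho\,\la(\eta_1\wedge\dots\wedge\eta_q)\cdot\phi_0,\psi_0\ra
$$
is a product of two non-zero rational functions. This contradicts
\eqref{Wzero}.
\end{proof}

The next proof uses a strictly convex weight to single out a diagonal, a
device known from the degeneration of tensors \cite{strassen}.

\begin{lemma}\label{many}
There is $c>0$, depending on $(\phi_0,\psi_0)$, such that for large $m$ the
complex variety $\{w\in\cP_m\otimes\C:j^mF(w)=0\}$ has codimension at least
$cm^n$ at $0$.
\end{lemma}

\begin{proof}
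Let $p$ be least with $F_p\neq0$. By \eqref{green},
$$
F_p(x^{\alpha_1},\dots,x^{\alpha_p})=\sum_{\mu\in\N^{n-1}}
R_\mu(\alpha_1,\dots,\alpha_p)\,
x^{\alpha_1+\dots+\alpha_p+(-\mu,|\mu|+p)} .
$$
The $R_\mu$ are symmetric rational functions without poles on $(\N^n)^p$,
which vanish at the points of $(\N^n)^p$ where the exponent has a negative
entry. Let $\mu$ be lexicographically least with $R_\mu\neq0$, and choose
$\delta_1,\dots,\delta_p\in\N^n$ with $R_\mu(\delta_1,\dots,\delta_p)\neq0$.
Call $\beta\in\N^n$ \emph{good} if
$R_\mu(\beta+\delta_1,\dots,\beta+\delta_p)\neq0$. This excludes only the
zeros of a non-zero polynomial.

Write $w=\sum w_\alpha x^\alpha$. For good $\beta$, let $\Phi_\beta$ be the
coefficient in $F_p(w)$ of the monomial with exponent
$p\beta+\sum\delta_a+(-\mu,|\mu|+p)$. It is homogeneous of degree $p$ in the
$w_\alpha$ and contains the term $\prod w_{\beta+\delta_a}$. It is the lowest
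degree part of the corresponding coefficient of $F(w)$. So if
$p|\beta|+\sum|\delta_a|+p\leq m$, then $\Phi_\beta$ vanishes on the tangent
cone of our variety at $0$.

Order the monomials $\prod w_{\alpha_a}$ of each given degree first by
$\sum\alpha_a'$ lexicographically, then by $\sum\|\alpha_a\|^2$ (Euclidean
norm), and break ties by any monomial order. This order is compatible with
multiplication. Let $\prod w_{\alpha_a}$ be the least monomial in
$\Phi_\beta$. The choice of $\mu$ forces
$\sum\alpha_a=p\beta+\sum\delta_a$. The second criterion then gives
$\sum\|\alpha_a\|^2\leq\sum\|\beta+\delta_a\|^2$, which is equivalent to
$$
\sum\|\alpha_a-\beta\|^2\leq\sum\|\delta_a\|^2 .
$$
So for good $\beta\in(l\N)^n$, with $l$ a fixed large integer, the least
monomials of the $\Phi_\beta$ involve pairwise disjoint sets of variables.
For large $m$ there are at least $cm^n$ such $\beta$ in the permitted range.
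Passing to the tangent cone, and from a homogeneous ideal to its initial
ideal, preserves dimension \cite{eisenbud}. Pairwise coprime monomials define
a set whose codimension is their number, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{codim}]
Let $\mathcal C_m$ be the space of pairs of $\Sigma$-valued polynomials of
degree at most $m$ in $x'$. Its dimension is $O(m^{n-1})$. Since $B_n(0)=e_n$
is invertible, the equations
$j^{m-1}(P\phi-w\phi)=j^{m-1}(P\psi-w\psi)=0$ have a unique solution with
given Cauchy data $\theta\in\mathcal C_m$, and it depends polynomially on
$(P,\theta,w)$. Complexify, extending the inner product bilinearly, and let
$X(P,\theta)$ be the variety of those $w$ for which $j^m\la\phi,\psi\ra=0$.

Fix $\theta_0\in\Omega$, regarded as constant Cauchy data. By
Lemma~\ref{many} we can choose $m$ so that $X(P_0,\theta_0)$ has codimension
at least $\dim\mathcal C_m+2$ at $0$. The local dimension of the fibres of a
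morphism is upper semicontinuous \cite[Section 14.3]{eisenbud}. Hence the
same bound holds for $X(P,\theta)$ at $w$ whenever $w\in X(P,\theta)$ and
$(P,\theta,w)$ lies in some open neighbourhood of $(P_0,\theta_0,0)$.

For $s>0$ the substitution
$$
(B_i,B_0,\theta,w)(x)\mapsto(B_i(sx),sB_0(sx),\theta(sx'),sw(sx))
$$
maps the varieties $X(P,\theta)$ isomorphically onto one another. As $s\to0$
it moves $(P,\theta,w)$ to $(P_0,\theta(0),0)$. Consequently there is a ball
$U$ around $\theta_0$ such that $X(P,\theta)$ has codimension at least
$\dim\mathcal C_m+2$ everywhere, for all $P$ and all $\theta$ with
$\theta(0)\in U$. For fixed real $P$, the union of the real points of these
varieties over real $\theta$ with $\theta(0)\in U$ is semialgebraic of
codimension at least two.

This bound on the part of $Z_P$ coming from $U$ persists when $m$ is
increased, because solutions can be truncated. Cover $\Omega$ by finitely
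many such balls and take the largest $m$.
\end{proof}

From now on $m$ is as in Proposition~\ref{codim}. We need a quantitative form
in which the eigenvalue is unknown. For $R\geq2$, $P\in\cD_m$ and
$v\in\cP_m$, let
$$
\eta(R,P,v)=\min\dft(P,\lambda v,\phi,\psi),
$$
the minimum being taken over $R^{-1}\leq|\lambda|\leq R$ and
$\phi,\psi\in\cP_m\otimes\Sigma$ with $|\phi|,|\psi|\leq R$ and
$|\phi(0)|\geq R^{-1}$.

\begin{lemma}\label{volume}
There are integers $A,C,R_0$, depending only on $n$, such that for
$R\geq R_0$ and $|P|\leq R$ the set
$$
Y=\{v\in\cP_m:\ |v|\leq R,\ \eta(R,P,v)\leq R^{-A}\}
$$
has Lebesgue measure at most $C/R$.
\end{lemma}

\begin{proof}
The function $\eta$ is semialgebraic, and continuous for fixed $R$. Its zeros
$v$ lie in $(\R\setminus\{0\})Z_P$, which has empty interior by
Proposition~\ref{codim}. Let $d=\dim\cP_m$. By compactness the semialgebraic
function
$$
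R\mapsto\min_{|P|,|v_0|\leq R}\ \max_{|v-v_0|\leq R^{-d}}\eta(R,P,v)
$$
is positive. It therefore exceeds some power $R^{-A}$ for large $R$, see
\cite[Section 2.6]{bcr}. So every point of $Y$ is within distance $R^{-d}$ of
$\partial Y$.

By quantifier elimination, $\partial Y$ lies in the zero set of a non-zero
polynomial whose degree is bounded independently of $R$ and $P$. By Wongkew's
theorem \cite{wongkew}, for $\rho\leq R$ the $\rho$-neighbourhood of such a
zero set meets a ball of radius $R$ in volume at most $C\rho R^{d-1}$. Take
$\rho=R^{-d}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

With $m$ and $A$ as above, put
$$
b=m+2n+2,\qquad N=n\bigl(b(A+1)+m+6\bigr).
$$
Let $\cB\subset C^N(M)$ be the bounded set of all functions \eqref{model},
and let $L$ be given by Lemma~\ref{tail}. Constants may now depend on the
sequence $(a_j)$.

\begin{prop}\label{estimate}
There is $C$ such that, whenever
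$$
R\geq Ck^{m+1},\qquad J\geq Lk,\qquad J^{m+4-N/n}\leq R^{-A-1},\qquad
\delta\leq R^{-A-2},
$$
we have
$$
\Prob(\gap_k\leq\delta)\leq
C\,\frac{k^{2n}}{R}+C\,k^2J^{2m+7}R^{2A}\,\frac{\delta}{a_J}.
$$
\end{prop}

\begin{proof}
We estimate the probability that $\lambda_{k+1}-\lambda_k\leq\delta$; the
negative eigenvalues are treated in the same way. Around each $x\in M$ take
normal coordinates for $g$ and the associated radially parallel
trivialization of $\Sigma M$. Truncating the coefficients of $D$ gives
$P_x\in\cD_m$, bounded uniformly in $x$. Let $v_x=j^m(e^f)\in\cP_m$.

The random vector $v_x$ has a density which is bounded uniformly in $x$.
Indeed, the span of the $u_j$ is dense in $C^m(M)$. By compactness there is
$j_0$ such that
$(t_1,\dots,t_{j_0})\mapsto j^m\sum_{j\leq j_0}a_jt_ju_j$ is onto $\cP_m$ at
every $x$, with uniformly bounded right inverse. Conditioning on the other
$t_j$, we see that $j^mf$ has bounded density. Finally $j^mf\mapsto j^m(e^f)$
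is injective, with Jacobian bounded below on bounded sets.

For a $k$-pair put $\tilde\phi=e^{-f/2}\phi$ and $\tilde\psi=e^{-f/2}\psi$.
We have $\sup|\tilde\phi|\geq c$, and $\|\tilde\phi\|_{C^1}\leq Ck^2$ by
\eqref{elliptic}. So there is a deterministic set $M_k\subset M$ of at most
$Ck^{2n}$ points such that, for every $f\in\cB$ and every $k$-pair,
$|\tilde\phi(x)|\geq c/2$ at some $x\in M_k$. By Lemma~\ref{volume}, outside
an event of probability at most $Ck^{2n}/R$ we have
\begin{equation}\label{good}
\eta(R,P_x,v_x)>R^{-A}\qquad\text{for all }x\in M_k .
\end{equation}

Assume \eqref{good} and $\lambda_{k+1}-\lambda_k\leq\delta$. Take a $k$-pair
and a point $x$ as above. By \eqref{elliptic} and $R\geq Ck^{m+1}$, the
triple $(\lambda_k,j^m\tilde\phi,j^m\tilde\psi)$ is admissible in the
definition of $\eta$. We have
$$
(D-\lambda_ke^f)\tilde\phi=0,\qquad
(D-\lambda_ke^f)\tilde\psi=(\lambda_{k+1}-\lambda_k)e^f\tilde\psi,
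$$
and $Q(\tilde\phi,\tilde\psi)=e^{-f}Q$, where $Q=Q(\phi,\psi)$. Thus
$R^{-A}\leq C\delta R+C\|Q\|_{C^m}$, and so $\|Q\|_{C^m}\geq cR^{-A}$. On the
other hand, expanding in the $u_j$ and using \eqref{elliptic} and
Lemma~\ref{tail},
$$
\|Q\|_{C^m}\leq C\sum_{j\leq J}j^{m+1}\Bigl|\int u_jQ\Bigr|+CJ^{m+4-N/n}.
$$
The last term is at most $CR^{-A-1}$. Hence for some $j\leq J$ the function
$h_j=u_j/\|u_j\|_\infty$ satisfies
$$
\Bigl|\int h_jQ\Bigr|\geq\eps:=cR^{-A}J^{-m-3}.
$$

Condition on all variables but $t_j$. Then $f$ is uniformly distributed on a
segment in direction $h_j$, with parameter interval of length at least
$ca_J$. By Lemma~\ref{line}, the probability that
$\lambda_{k+1}-\lambda_k\leq\delta$ and that some $k$-pair satisfies the last
inequality is at most $Ck^2\delta\eps^{-2}/a_J$. Summing over $j\leq J$ gives
the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
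Fix $k$ and a large $R$, choose $J$ large enough for
Proposition~\ref{estimate} to apply, and let $\delta\to0$. This gives
$\Prob(\gap_k=0)\leq Ck^{2n}/R$. As $R$ is arbitrary, almost surely all
non-zero eigenvalues are simple.

Next take $R=k^b$, $J=Lk$ and $\delta=k^{-N}a_{Lk}$. We have
$N/n-m-4\geq b(A+1)$ and $N\geq2bA+2b+2m+12$. So for large $k$ the hypotheses
of Proposition~\ref{estimate} hold, and both terms in the bound are
$O(k^{-2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), let $f_0$ be smooth and take
$a_j=\rho\sup_{k\geq\sqrt j}k^N\eps_k$ with $\rho>0$. This sequence is
non-increasing and rapidly decreasing. By \eqref{elliptic} the function $f$
is smooth and tends to $f_0$ in $C^\infty$ as $\rho\to0$. For $k\geq L$ we
have $k^{-N}a_{Lk}\geq\rho\eps_k$, and the finitely many exceptional gaps are
positive. For (2), take $f_0\in C^r$ and $a_j=\rho j^{-r/n-3}$.

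For (3), consider the set of metrics for which all eigenvalues with
$1/i\leq|\lambda|\leq i$ are simple. It is open in the $C^1$-topology, by the
continuity of the spectrum \cite[Proposition 7.1]{baer}. By (1) it is dense
in every conformal class. Intersect over $i=1,2,\dots$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Now $\K=\R$. Let $\gamma$ be an embedded closed geodesic of a smooth metric,
with arclength parameter $t\in\R/\ell{\mathbb Z}$. Let $\mathcal R$ be the
curvature operator $v\mapsto R(v,\dot\gamma)\dot\gamma$ on its normal bundle.
We call $\gamma$ \emph{stable} if the complexified normal bundle has a
symmetric endomorphism field $\Gamma=X+iY$ with
\begin{equation}\label{riccati}
\nabla_t\Gamma+\Gamma^2+\mathcal R=0,\qquad Y>0 .
\end{equation}
Let $\Theta$ be the monodromy of the equation $\nabla_tv+\Gamma v=0$. Since
$\nabla_tY+XY+YX=0$, it is unitary for the form $\la Y^{-1}v,\bar v\ra$. Let
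$S$ be the holonomy of $\Sigma M\otimes\C$ along $\gamma$. We say that
$\gamma$ is \emph{non-resonant to order $d$} if $1$ is not an eigenvalue of
$$
W_j=\Sym^j\Theta\otimes S\otimes S^{-1},\qquad1\leq j\leq d.
$$

\begin{lemma}\label{quasi}
Let $p\geq2$. If there is a stable closed geodesic which is non-resonant to
order $3p$, then $\min_{k\leq K}\gap_k=O(K^{-(p-1)/(2n)})$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Use Fermi coordinates $(t,y)$ with a parallel normal frame. Trivialize the
spinor bundle by parallel transport along $\gamma$ and then along normal
geodesics. The connection forms vanish on $\gamma$, and
$$
g^{tt}=1+\la\mathcal Ry,y\ra+O(|y|^3),\qquad g^{ti}=O(|y|^2),\qquad
g^{ij}=\delta^{ij}+O(|y|^2).
$$
For large integers $l$ put $\hbar=\ell/(2\pi l)$, $z=\hbar^{-1/2}y$ and
$\mathcal G=\exp(it/\hbar+\frac i2\la\Gamma z,z\ra)$. Let $\cV_d$ be the
space of smooth sections over $\gamma$ of the bundle of polynomials in $z$ of
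degree at most $d$ with values in $\Sigma M\otimes\C$. By the Lichnerowicz
formula, Taylor expansion in $y$ and \eqref{riccati},
$$
\hbar\,\mathcal G^{-1}(D^2-\hbar^{-2})\mathcal G\sim\sum_{j\geq0}\hbar^{j/2}H_j,
$$
where
$$
H_0=-2i\bigl(\nabla_t+\la\Gamma z,\partial_z\ra\bigr)-i\tr\Gamma
-\sum\partial_{z_i}^2 .
$$
For $j\geq1$ the operator $H_j$ raises the degree in $z$ by at most
$j+2\leq3j$. The remainder after $j=p$, applied to a fixed element of
$\cV_d$, is $O(\hbar^{(p+1)/2}(1+|z|)^C)$ in a tube around $\gamma$.

On $\cV_0$ the operator $H_0$ is conjugate, by a nowhere vanishing function,
to $-2i\nabla_t$ plus a constant. So it has an eigenvalue $E$ with
finite-dimensional eigenspace $\cK$, and $\cV_0=\cK\oplus(H_0-E)\cV_0$. On
$\cV_j/\cV_{j-1}$, the operator $H_0-E$ is a first order ordinary
differential operator on the circle. Its monodromy is
$\sigma^{-1}\Sym^j\Theta\otimes S$ for some eigenvalue $\sigma$ of $S$. By
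non-resonance it is invertible for $1\leq j\leq3p$. Hence
$\cV_d=\cK+(H_0-E)\cV_d$ for $d\leq3p$.

Starting with the inclusion $U_0$ of $\cK$, we can therefore find linear maps
$U_j:\cK\to\cV_{3j}$ and $E_j:\cK\to\cK$, $1\leq j\leq p$, with
$$
(H_0-E)U_j-U_0E_j=-\sum_{i=1}^jH_iU_{j-i}+\sum_{i=1}^{j-1}U_{j-i}E_i .
$$
Let $v$ be a unit eigenvector of $E+\sum_{j=1}^p\hbar^{j/2}E_j$, with
eigenvalue $E(\hbar)=O(1)$. Let $\Psi$ be
$\mathcal G\sum_{j=0}^p\hbar^{j/2}U_jv$, cut off to a fixed tube and
normalized in $L^2$. Since $\mathcal G$ is Gaussian in $z$,
$$
\|(D^2-\hbar^{-2}-\hbar^{-1}E(\hbar))\Psi\|=O(\delta),\qquad
\delta=\hbar^{(p-1)/2}.
$$
As $D^2$ is self-adjoint, we may replace $E(\hbar)$ by its real part. So
$\|(D^2-\nu^2)\Psi\|=O(\delta)$ for a real number $\nu=\hbar^{-1}+O(1)$.

We claim that for small $\hbar$ one of the two intervals
$[\pm\nu-\delta,\pm\nu+\delta]$ contains two eigenvalues of $D$, counted with
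multiplicity. Otherwise, by the spectral theorem,
$$
\Psi=b_+\phi_++b_-\phi_-+\zeta,\qquad\|\zeta\|+\hbar\|D\zeta\|=O(\hbar).
$$
Here $b_\pm\in\C$, and $\phi_\pm$ are \emph{real} unit eigenspinors for these
intervals; a term is omitted if its interval contains no eigenvalue. For the
complex bilinear extension of the inner product this gives
$$
\int\la\Psi,\Psi\ra=b_+^2+b_-^2+o(1),\qquad
\hbar\int\la D\Psi,\Psi\ra=b_+^2-b_-^2+o(1).
$$
Both left sides are integrals of $e^{2it/\hbar}$ times a function whose
$t$-derivative is bounded in $L^1$, so they are $O(\hbar)$. Thus
$b_\pm\to0$, which contradicts $\|\Psi\|=1$.

By Weyl's law we have found, for each large $l$, an index $k\leq Cl^n$ with
$\gap_k\leq Cl^{-(p-1)/2}$.
\end{proof}

\begin{lemma}\label{resonance}
There are $f_0\in C^\infty(M)$, a $C^4$-neighbourhood $\cU$ of $f_0$ in
$C^\infty(M)$, and a finite linear combination $h$ of the $u_j$, with the
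following properties. For $f\in\cU$ the metric $e^{2f}g$ has a stable closed
geodesic, for which the $W_j$ depend continuously on $f$. On each segment in
$\cU$ with direction $h$, this geodesic is non-resonant to all orders except
at countably many points.
\end{lemma}

\begin{proof}
Take any embedded closed curve $\gamma$. A conformal change with suitable
normal derivative along $\gamma$ makes it a geodesic. Consider a further
change by $e^{2\tilde f}$, where $\tilde f$ vanishes to first order on
$\gamma$. It preserves the geodesic, its length and the connections along it,
and it subtracts the normal Hessian of $\tilde f$ from $\mathcal R$. So for
any $\kappa>0$ we can find $f_0$ with $\mathcal R=\kappa^2$. Then
$\Gamma=i\kappa$ solves \eqref{riccati}.

Choose $\kappa$ outside a countable set, so that the Jacobi operator
$\nabla_t^2+\kappa^2$ and the linearization $\nabla_t+2i\kappa$ of
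\eqref{riccati} are invertible. By the implicit function theorem the geodesic
and $\Gamma$ persist for $f$ near $f_0$ in $C^4$. In unitary frames at a base
point, $\Theta$ and $S$ are unitary matrices which are $C^1$ functions of
$f$.

Let $h_0$ be smooth and equal to $-|y|^2/2$ near $\gamma$. Along $f_0+sh_0$
the geodesic and the connections along it do not change, and
$\Gamma=i\sqrt{\kappa^2+s}$. We choose the frames to be constant along this
line, up to a positive factor. Then at $s=0$
$$
i\Theta^{-1}\Theta'=c_0:=\ell/(2\kappa)>0,\qquad S'=0 .
$$
Choose a finite linear combination $h$ of the $u_j$ close to $h_0$ in $C^4$,
and take $\cU$ small. On $\cU$ the derivatives in direction $h$ then satisfy
$i\Theta^{-1}\Theta'\geq3c_0/4$ and $\|S'\|\leq c_0/4$. Therefore
$$
iW_j^{-1}W_j'\geq(3j/4-1/2)\,c_0>0\qquad\text{for all }j\geq1 .
$$

It follows that $1$ is an eigenvalue of $W_j(s)$ only for isolated $s$.
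Otherwise there are $s_l\to s$, $s_l\neq s$, and unit vectors $v_l\to v$ with
$W_j(s_l)v_l=v_l$. Then $W_j(s)v=v$, so $(W_j(s_l)-W_j(s))v_l$ is orthogonal
to $v$. In the limit $W_j'(s)v$ is orthogonal to $v$, contradicting the
inequality above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $f_0$, $\cU$ and $h$ from Lemma~\ref{resonance}. For small $\rho$ all
functions \eqref{model} lie in $\cU$. Condition on the variables $t_j$ whose
eigenfunctions do not occur in $h$. The remaining ones fill a cube, which is
a union of segments with direction $h$. By Fubini's theorem the geodesic is
almost surely non-resonant to all orders, and Lemma~\ref{quasi} gives (1).

In (2), sufficiency is Corollary~\ref{cor}(1). For necessity fix $p\geq2$.
Non-resonance to order $3p$ holds on a non-empty open subset of $\cU$. If the
metrics in question are dense, one of them corresponds to a point of this
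subset. For that metric Lemma~\ref{quasi} gives
$$
\eps_K=\min_{k\leq K}\eps_k\leq C\min_{k\leq K}\gap_k=O(K^{-(p-1)/(2n)}).
$$
Since $p$ is arbitrary, $(\eps_k)$ is rapidly decreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adh} B.~Ammann, M.~Dahl and E.~Humbert, \emph{Surgery and harmonic
spinors}, Adv. Math. \textbf{220} (2009), 523--539.

\bibitem{baer} C.~B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct.
Anal. \textbf{6} (1996), 899--942.

\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem{canzani} Y.~Canzani, \emph{On the multiplicity of eigenvalues of
conformally covariant operators}, Ann. Inst. Fourier \textbf{64} (2014),
947--970.

\bibitem{dahl} M.~Dahl, \emph{Dirac eigenvalues for generic metrics on
three-manifolds}, Ann. Global Anal. Geom. \textbf{24} (2003), 95--100;
arXiv:math/0204232.

\bibitem{de} A.~Dietlein and A.~Elgart, \emph{Level spacing and Poisson
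statistics for continuum random Schr\"odinger operators}, arXiv:1712.03925.

\bibitem{eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.

\bibitem{fhl} O.~F\"urst, E.-M.~Hekkelman and M.~Leimbach, \emph{Generic
properties of the Laplace spectrum and eigenfunctions}, arXiv:2610.40859.

\bibitem{hermann} A.~Hermann, \emph{Dirac eigenspinors for generic metrics},
arXiv:1201.5771.

\bibitem{kato} T.~Kato, \emph{Perturbation theory for linear operators},
second edition, Springer, 1976.

\bibitem{lm} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry},
Princeton University Press, 1989.

\bibitem{ralston} J.~V.~Ralston, \emph{On the construction of quasimodes
associated with stable periodic orbits}, Comm. Math. Phys. \textbf{51}
(1976), 219--242.

\bibitem{shnirelman} A.~I.~Shnirelman, \emph{The asymptotic multiplicity of
the spectrum of the Laplace operator}, Uspekhi Mat. Nauk \textbf{30} (1975),
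no.~4, 265--266.

\bibitem{strassen} V.~Strassen, \emph{Relative bilinear complexity and matrix
multiplication}, J. Reine Angew. Math. \textbf{375/376} (1987), 406--443.

\bibitem{uhlenbeck} K.~Uhlenbeck, \emph{Generic properties of
eigenfunctions}, Amer. J. Math. \textbf{98} (1976), 1059--1078.

\bibitem{wongkew} R.~Wongkew, \emph{Volumes of tubular neighbourhoods of real
algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\end{thebibliography}

\end{document}
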